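\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathscr{C}}
\def\F{\mathscr{F}}
\def\U{\mathscr{U}}
\def\V{\mathscr{V}}
\def\W{\mathscr{W}}
\def\PP{\mathcal{P}}
\def\UU{\mathfrak{U}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\ZF{\mathsf{ZF}}
\def\UT{\mathsf{UT}}

\begin{document}

\title{Idempotent ultrafilters from one fine ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Nasso and Tachtsis that, in $\ZF$,
the \emph{Ultrafilter Theorem} for $\R$ implies that every additive filter on
$\N$ extends to an idempotent ultrafilter. The hypothesis is applied once, to
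produce a fine ultrafilter, and a single formula then extends all filters on
$\N$ simultaneously.
\end{abstract}

\maketitle

\section*{Introduction}

Idempotent ultrafilters have been a standard tool in Ramsey theory ever since
F.~Galvin and S.~Glazer used them to prove Hindman's Theorem on finite sums
(see \cite{hs}). One usually obtains them from \emph{Ellis--Numakura's Lemma}
\cite{e,n}, whose proof applies \emph{Zorn's Lemma} to find a minimal closed
sub-semigroup. In 2017, M.~Di Nasso and E.~Tachtsis \cite[Theorem 3.6]{dt}
showed that much less choice is needed. They proved in $\ZF$ that every
\emph{additive} filter on $\N$ extends to an idempotent ultrafilter, provided
that every filter on $\R$ extends to an ultrafilter. The latter principle is
denoted by $\UT(\R)$. Tachtsis \cite{ta} also derived the general
Ellis--Numakura's Lemma from the \emph{Boolean Prime Ideal Theorem}. More
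recently, D.~Fern\'andez-Bret\'on, J.~Navarro-Castillo and J.~A.~Soria-Rojas
\cite{fns} showed that the extension property for additive filters does not
imply $\UT(\R)$.

The proof in \cite{dt} has two parts. One of them produces a function $\Phi$
that assigns to each filter on $\N$ an ultrafilter extending it. Such a
function had been obtained from $\UT(\R)$ by H.~Herrlich, K.~Keremedis and
Tachtsis \cite{hkt}, by way of the compactness of the Tychonoff product
$2^{\PP(\R)}$. The direct construction in \cite{dt} indexes all filters, builds
an independent family of size $|\PP(\R)|$, and encodes in it the ultrafilter
axioms for each index. The other part turns $\Phi$ into idempotent ultrafilters
by two nested transfinite recursions.

In this paper the first part is reduced to a formula. If $\UU$ is a fine
ultrafilter on the set of finite families $s$ of subsets of $\N$, one can take
$$\Phi(\F)\ =\ \lim_{s\to\UU}\ \min\bigcap(s\cap\F).$$
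No product space, independent family or encoding is needed. The device is
borrowed from other parts of set theory. It is the classical way of extending
filters by means of a fine measure in the theory of strongly compact cardinals
(see \cite[\S 22]{ka}), and least elements are used in the same way in
K.~Kunen's argument for extending countably complete filters on ordinals under
the Axiom of Determinacy. What we contribute is the observation that it
supplies all the choices required here.

For the second part we use one recursion in place of two. Its step consists of
the two operations in Ellis' proof. The idea of iterating them is not new: see
\cite{dt,ta} and the earlier discussion by H.~Towsner \cite[\S 3]{to}. The
proof below relies on none of the results just cited.

\section{Preliminary facts}

We work in $\ZF$. The set of positive integers is denoted by $\N$, and all
filters are proper. The letters $\U,\V,\W$ stand for elements of $\beta\N$, the
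set of ultrafilters on $\N$. Its topology has as a base the sets
$$O_A\ =\ \{\U\in\beta\N\mid A\in\U\},\qquad A\subseteq\N.$$
Since $O_{A^c}$ is the complement of $O_A$, these sets are clopen, and every
closed set is the intersection of the sets $O_A$ that include it. We use
compactness in the following form: every nonempty family of closed sets with
the finite intersection property has a common point.

For $A\subseteq\N$, put $A-n=\{m\in\N\mid m+n\in A\}$ and
$A_\V=\{n\in\N\mid A-n\in\V\}$.

\begin{definition}
The \emph{pseudo-sum} of a filter $\F$ on $\N$ and an ultrafilter $\V$ is
$$\F\oplus\V\ =\ \{A\subseteq\N\mid A_\V\in\F\}.$$
We call $\V$ \emph{idempotent} if $\V\oplus\V=\V$. Following \cite{dt}, we call
$\F$ \emph{additive} if $\F\subseteq\F\oplus\V$ for all ultrafilters
$\V\supseteq\F$.
\end{definition}

The map $A\mapsto A_\V$ preserves finite intersections and complements, so
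$\U\oplus\V$ is an ultrafilter. From $A_\W-n=(A-n)_\W$ one gets
$(A_\W)_\V=A_{\V\oplus\W}$, and hence $\oplus$ is associative on $\beta\N$.

\section{Extending all filters at once}

Let $I$ be the set of finite subsets of $\PP(\N)$. In $\ZF$ there is a
bijection between $I$ and $\R$.\footnote{~Identify $\PP(\N)$ with $\R$, and
code $\{r_1<\ldots<r_k\}$ by the sequence $(k,r_1,\ldots,r_k,0,0,\ldots)$. Then
$|\R|\le|I|\le|\R^\N|=|2^{\N\times\N}|=|\R|$, and the Cantor--Bernstein Theorem
applies.}

\begin{definition}
An ultrafilter on $I$ is \emph{fine} if it contains the set
$I_A=\{s\in I\mid A\in s\}$ for every $A\subseteq\N$.
\end{definition}

\begin{proposition}[$\ZF+\UT(\R)$]\label{phi}
There is a function $\Phi$ such that $\Phi(\F)$ is an ultrafilter extending
$\F$, for every filter $\F$ on $\N$.
\end{proposition}

\begin{proof}
The sets $I_A$ have the finite intersection property, because
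$\{A_1,\ldots,A_k\}\in I_{A_1}\cap\ldots\cap I_{A_k}$. So by $\UT(\R)$ we can
fix a fine ultrafilter $\UU$ on $I$. For a filter $\F$, define $f_\F:I\to\N$
and $\Phi(\F)$ by
$$f_\F(s)\ =\ \min\bigcap(s\cap\F),\qquad
\Phi(\F)\ =\ \{A\subseteq\N\mid f_\F^{-1}(A)\in\UU\},$$
where the intersection of the empty family is $\N$. The minimum exists because
a finite intersection of members of $\F$ is nonempty. As the image of $\UU$
under a function, $\Phi(\F)$ is an ultrafilter. If $A\in\F$, then
$f_\F(s)\in A$ whenever $A\in s$. Thus $f_\F^{-1}(A)\supseteq I_A\in\UU$, and
$A\in\Phi(\F)$.
\end{proof}

\begin{corollary}[$\ZF+\UT(\R)$]\label{choice}
The space $\beta\N$ is compact, and there is a function $\varphi$ such that
$\varphi(C)\in C$ for every nonempty closed $C\subseteq\beta\N$.
\end{corollary}

\begin{proof}
Let $\C$ be a nonempty family of closed sets with the finite intersection
property. The sets $A$ such that $O_A$ includes a finite intersection of
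members of $\C$ form a filter $\F_\C$. The point $\Phi(\F_\C)$ lies in every
$O_A$ that includes some $C\in\C$, and therefore in every $C\in\C$. This proves
compactness, and we can put $\varphi(C)=\Phi(\F_{\{C\}})$.
\end{proof}

\section{Reaching an idempotent}

Fix $\varphi$ as in Corollary \ref{choice}. Given a nonempty closed
sub-semigroup $C$ of $(\beta\N,\oplus)$, let $\V=\varphi(C)$, write
$C\oplus\V=\{\U\oplus\V\mid\U\in C\}$, and define
$$C'\ =\ \begin{cases}
\{\U\in C\mid\U\oplus\V=\V\} & \text{if }\V\in C\oplus\V,\\
C\oplus\V & \text{if }\V\notin C\oplus\V.
\end{cases}$$

\begin{proposition}[$\ZF+\UT(\R)$]\label{step}
The set $C'$ is a nonempty closed sub-semigroup of $C$. If $C'=C$, then
$\varphi(C)$ is idempotent.
\end{proposition}

\begin{proof}
In both cases $\emptyset\ne C'\subseteq C$. Let $\U_1,\U_2\in C$. In the first
case, if $\U_1,\U_2\in C'$ then $\U_1\oplus\U_2\oplus\V=\U_1\oplus\V=\V$. In
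the second case,
$(\U_1\oplus\V)\oplus(\U_2\oplus\V)=(\U_1\oplus\V\oplus\U_2)\oplus\V\in C'$.
So $C'$ is a sub-semigroup.

Next, for every ultrafilter $\W$,
$$\{\U\in C\mid\U\oplus\V=\W\}\ =\ \bigcap_{A\in\W}\,(C\cap O_{A_\V}).$$
Taking $\W=\V$ shows that $C'$ is closed in the first case. If
$\W\notin C\oplus\V$, the displayed set is empty. The family on the right is
closed under finite intersections, so by compactness
$C\cap O_{A_\V}=\emptyset$ for some $A\in\W$. Then $O_A$ is a neighborhood of
$\W$ that misses $C\oplus\V$. Hence $C'$ is closed in the second case too.

Finally, if $C'=C$ then $\V\in C'$. This rules out the second case, and in the
first case it says that $\V\oplus\V=\V$.
\end{proof}

\begin{theorem}[$\ZF+\UT(\R)$]\label{main}
If $\F$ is an additive filter on $\N$, then there is an idempotent ultrafilter
$\V\supseteq\F$.
\end{theorem}

\begin{proof}
The closed set $C_0=\bigcap_{A\in\F}O_A$ of ultrafilters extending $\F$
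contains $\Phi(\F)$. It is a sub-semigroup, since
$\F\subseteq\F\oplus\V\subseteq\U\oplus\V$ for all $\U,\V\in C_0$. Define by
recursion
$$C_{\alpha+1}=(C_\alpha)',\qquad
C_\lambda=\bigcap_{\alpha<\lambda}C_\alpha\quad\text{for limit }\lambda.$$
By Proposition \ref{step} at successors and compactness at limits, this is a
decreasing sequence of nonempty closed sub-semigroups. It cannot decrease
strictly at every step, for then the class of all ordinals would inject into
the set $\PP(\beta\N)$, contrary to Replacement. Let $\alpha$ be least with
$(C_\alpha)'=C_\alpha$. Then $\varphi(C_\alpha)$ is idempotent by Proposition
\ref{step}, and it extends $\F$ because it belongs to $C_0$.
\end{proof}

\section{Final remarks and open questions}

\begin{remark}
The only use of $\UT(\R)$ was to fix $\UU$ in the proof of Proposition
\ref{phi}. So Theorem \ref{main} holds in $\ZF$ as soon as there is one fine
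ultrafilter on $I$. Moreover, the idempotent that we constructed is definable
from $\UU$ and $\F$, so the proof gives a function that extends all additive
filters to idempotent ultrafilters.
\end{remark}

\begin{remark}
Conversely, the conclusion of Theorem \ref{main} implies $\UT(\N)$, the
statement that every filter on $\N$ extends to an ultrafilter. Indeed, a filter
with no such extension would be vacuously additive.
\end{remark}

We do not know the answers to the following two questions.

\begin{enumerate}
\item Over $\ZF$, is the existence of a fine ultrafilter on $I$ strictly weaker
than $\UT(\R)$?

\smallskip
\item Can Theorem \ref{main} be proved in $\ZF+\UT(\N)$?
\end{enumerate}

\end{document}
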